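\documentclass{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\Sm}{\mathbb S}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Elliptic Equations With Degenerate Weights of Unbounded Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Calder\'on--Zygmund estimates for linear and $p$-Laplace type equations with a matrix-valued weight whose condition number need not be bounded. The weight only has to oscillate little, in an affine invariant sense, on ellipsoids of its own shape. This contains the $\log$-$\BMO$ theorem of Balci, Diening, Giova and Passarelli di Napoli. We show by examples that the bound $\Lambda$ on the condition number cannot simply be deleted from their theorem, and we determine its exact influence for large exponents $\rho$. The critical $\log$-$\BMO$ norm for $L^\rho$ estimates is of order $\log\Lambda/(\Lambda\rho)$ in the plane and of order $\sqrt{\log\Lambda}/(\Lambda\rho)$ in higher dimensions.
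\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

We are interested in the gradient integrability of solutions $u:\Omega\to\R$ of the linear equation
\begin{equation}\label{eq:lin}
-\dv(\M^2\nabla u)=-\dv(\M^2G)
\end{equation}
and of its non-linear counterpart
\begin{equation}\label{eq:main}
-\dv\big(|\M\nabla u|^{p-2}\M^2\nabla u\big)=-\dv\big(|\M G|^{p-2}\M^2G\big).
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$ and $1<p<\infty$. The \emph{weight} $\M$ is a measurable map into the symmetric positive definite $n\times n$ matrices. We always assume $\M G\in L^p_\loc$. A \emph{local weak solution} is a function $u\in W^{1,1}_\loc$ with $\M\nabla u\in L^p_\loc$ that satisfies the equation when tested with any compactly supported $\varphi\in W^{1,1}$ with $\M\nabla\varphi\in L^p$. We ask for which weights
\begin{equation}\label{eq:CZ}
\M G\in L^\rho_\loc\quad\Longrightarrow\quad \M\nabla u\in L^\rho_\loc .
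\end{equation}

For uniformly elliptic weights, \eqref{eq:CZ} holds in the linear case for $\rho$ near $2$ by Meyers \cite{Mey63}, and for all $1<\rho<\infty$ by Di Fazio \cite{DiF96} if the coefficients have vanishing mean oscillation. The non-linear theory goes back to Iwaniec \cite{Iwa83} and, with coefficients, to Kinnunen and Zhou \cite{KZ99}. The study of degenerate weights began with Fabes, Kenig and Serapioni \cite{FKS82}, and gradient estimates were obtained by Cao, Mengesha and Phan \cite{CMP18}. In both papers the weight has bounded condition number,
\begin{equation}\label{eq:cond}
|\M(x)|\,|\M^{-1}(x)|\le\Lambda ,
\end{equation}
so that all its eigenvalues degenerate at the same rate.

The closest earlier work is that of Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP22}. They proved \eqref{eq:CZ} for $\rho\ge p$ under \eqref{eq:cond} and
\begin{equation}\label{eq:old}
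|\log\M|_{\BMO}\le\kappa(n,p,\Lambda)/\rho ,
\end{equation}
and for all $1<\rho<\infty$ in the linear case. They also showed, for $p=2$, that the rate $1/\rho$ is optimal. (In their setting $|\M|^p$ is a Muckenhoupt weight, so smooth test functions give the same notion of solution as ours.) Their theorem has been extended up to the boundary \cite{BBDL23}, to double phase and variable exponent problems \cite{BCR25,TBN26}, and to measure data \cite{BLY26}. These extensions retain \eqref{eq:cond}. To our knowledge it has remained open whether \eqref{eq:cond} is needed and how $\kappa$ depends on $\Lambda$.

We remove \eqref{eq:cond} by measuring the oscillation of the weight in a way that respects linear changes of variables. For positive definite matrices let
\[
d(\M,\N):=\log\max\{|\M\N^{-1}|,|\N\M^{-1}|\}=\max_{\xi\ne0}\Big|\log\frac{|\M\xi|}{|\N\xi|}\Big| .
\]
This is half the Thompson distance of $\M^2$ and $\N^2$. An ellipsoid $E$ is \emph{adapted} to $\M$ if
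\[
E=x_0+r\N B_1\quad\text{and}\quad\fint_E d(\M(x),\N)\,dx\le1
\]
for some $x_0\in\R^n$, $r>0$ and some constant positive definite $\N$. We define
\[
[\M]_E:=\sup_{\substack{E'\subset E\\ E'\text{ adapted}}}\ \inf_{\N'}\fint_{E'}d(\M(x),\N')\,dx .
\]
Only the ellipsoids that have the shape of the weight are tested. For $\M=\omega\,\id$ they have bounded eccentricity, and $[\M]_E$ is a $\BMO$ seminorm of $\log\omega$. Below, $\frac12E$ is the concentric ellipsoid of half the size.

\begin{theorem}[Linear Case]\label{thm:lin}
There exists $\kappa=\kappa(n)>0$ with the following property. Let $u$ be a local weak solution of \eqref{eq:lin}, let $1<\rho<\infty$, and let $E\subset\Omega$ be an adapted ellipsoid with $[\M]_E\le\kappa\min\{\frac1\rho,1-\frac1\rho\}$. Then
\begin{equation}\label{eq:est}
\Big(\fint_{\frac12E}|\M\nabla u|^\rho dx\Big)^{\frac1\rho}\le C\fint_E|\M\nabla u|\,dx+C\Big(\fint_E|\M G|^\rho dx\Big)^{\frac1\rho}
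\end{equation}
with $C=C(n,\rho)$.
\end{theorem}

\begin{theorem}[Non-Linear Case]\label{thm:nonlin}
There exists $\kappa=\kappa(n,p)>0$ with the following property. Let $u$ be a local weak solution of \eqref{eq:main}, let $p\le\rho<\infty$, and let $E\subset\Omega$ be an adapted ellipsoid with $[\M]_E\le\kappa/\rho$. Then \eqref{eq:est} holds with $C=C(n,p,\rho)$.
\end{theorem}

No condition number appears in the hypotheses or in the constants. For instance, $\M=\diag(|P_1|^{a_1},\dots,|P_n|^{a_n})$ is admissible for arbitrary non-zero polynomials $P_i$ and small exponents $a_i$ of either sign, see Example~\ref{ex:poly}.

Let us return to weights that satisfy \eqref{eq:cond}. For $\Lambda\ge2$ put
\[
\Theta_2(\Lambda):=\frac{\log\Lambda}{\Lambda},\qquad \Theta_n(\Lambda):=\frac{\sqrt{\log\Lambda}}{\Lambda}\quad(n\ge3).
\]

\begin{theorem}[Bounded Condition Number]\label{thm:cond}
There exist $\kappa=\kappa(n,p)>0$ and $\rho_0=\rho_0(n,p,\Lambda)$ with the following property. Let $B$ be a ball with $2B\subset\Omega$, let \eqref{eq:cond} hold with $\Lambda\ge2$, and put $\omega:=|\M|$. Assume one of the conditions
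\begin{enumerate}
\item[(a)] $\rho\ge p$ and $|\log\M|_{\BMO(2B)}\le\kappa/(\Lambda\rho)$,
\item[(b)] $\rho\ge\rho_0$ and $|\log\M|_{\BMO(2B)}\le\kappa\,\Theta_n(\Lambda)/\rho$.
\end{enumerate}
Then every local weak solution of \eqref{eq:main} satisfies
\[
\Big(\fint_B(\omega|\nabla u|)^\rho dx\Big)^{\frac1\rho}\le C\fint_{2B}\omega|\nabla u|\,dx+C\Big(\fint_{2B}(\omega|G|)^\rho dx\Big)^{\frac1\rho}
\]
with $C=C(n,p,\rho,\Lambda)$. For $p=2$ and $1<\rho<2$ the same is true if $|\log\M|_{\BMO(2B)}\le\kappa/(\Lambda\rho')$.
\end{theorem}

Part (a) is the theorem of \cite{BDGP22} with an explicit constant, and we deduce it from Theorems~\ref{thm:lin} and~\ref{thm:nonlin}. Part (b) needs a further argument, and it is optimal.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\Lambda\ge2$. In each of the following cases there is a bounded, uniformly elliptic weight satisfying \eqref{eq:cond} for which \eqref{eq:CZ} fails.
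\begin{enumerate}
\item[(a)] If $(\rho-p)\Lambda\ge3p$, the weight can be chosen with only two values $\M_1,\M_2$, where
\[
|\log\M_1-\log\M_2|\le\frac{3p}{\rho-p}\,\frac{\log\Lambda}{\Lambda}.
\]
\item[(b)] If $\rho\ge\rho_0(n,p,\Lambda)$, it can be chosen with $|\log\M|_{\BMO}\le c(n,p)\,\Theta_n(\Lambda)/\rho$.
\end{enumerate}
\end{theorem}

By (a), for no $\rho>p$ does the smallness of $|\log\M|_{\BMO}$ alone imply \eqref{eq:CZ}. This remains so if $\BMO$ is replaced by $L^\infty$ modulo constants. So \eqref{eq:cond} cannot be deleted from \cite{BDGP22} without changing the notion of oscillation.

For $\rho\ge\rho_0$, the largest $\log$-$\BMO$ norm that guarantees \eqref{eq:CZ} is $\Theta_n(\Lambda)/\rho$, up to factors depending only on $n$ and $p$. For $3p\le\rho<\rho_0$ our upper and lower bounds still differ by a factor of order $\log\Lambda$, and we have not closed this gap. We also do not treat $\rho<p$ for $p\neq2$. There the estimate fails for small $\rho$ even if $\M=\id$, see \cite{CT22,Sch24}.

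Several of our ideas have a history. Adapted ellipsoids play the role that sections play for the Monge--Amp\`ere equation and its linearization \cite{Caf90,CG97,LN17}. We follow \cite{BDGP22} in obtaining the rate $1/\rho$ from the excess decay of $p$-harmonic functions and in using duality for $\rho<2$. We replace their Fefferman--Stein inequality by an exit time argument in the manner of \cite{AM07}. The gain of integrability on a good sphere is used as in \cite{FM97,BS21}. The proof of Theorem~\ref{thm:cond}(b) borrows from the theory of partially $\BMO$ coefficients \cite{DK10}. That the matrix exponential interacts badly with $\BMO$ is known from matrix Muckenhoupt weights \cite{Bow01}. The example behind Theorem~\ref{thm:sharp}(a) is a staircase laminate of Faraco \cite{Far03}, see also \cite{AFS08}. For $n=p=2$ the optimal exponent for two anisotropic phases is known from \cite{NPP14}.

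Section~\ref{sec:weights} develops the geometry of adapted ellipsoids. Theorems~\ref{thm:lin} and~\ref{thm:nonlin} are proved in Section~\ref{sec:CZ}, and Theorem~\ref{thm:cond} in Section~\ref{sec:cond}. Section~\ref{sec:sharp} contains the examples that prove Theorem~\ref{thm:sharp}.

\section{On Weights and Adapted Ellipsoids}\label{sec:weights}

We use the spectral norm for matrices and write
\[
\mean f_U:=\fint_Uf\,dx,\qquad\|f\|_{q,U}:=\mean{|f|^q}_U^{1/q},\qquad\osc_Uf:=\|f-\mean f_U\|_{1,U}.
\]
The seminorm $|f|_{\BMO(B)}$ is the supremum of $\osc_{B'}f$ over the balls $B'\subset B$. Balls $B_t$ are centred at the origin, and $tE$ is the dilate of $E$ about its centre. Constants $c,c_1,\dots$ depend only on $n$ and $p$.

\subsection{Distances and Normalization}

For symmetric matrices $H$ and $X$ let
\begin{equation}\label{eq:T}
\mathcal T_HX:=\tfrac12e^{-H}\Big(\frac{d}{dt}\Big|_{t=0}e^{2(H+tX)}\Big)e^{-H}=\int_0^1e^{(2s-1)H}Xe^{(1-2s)H}\,ds .
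\end{equation}
If $H=\diag(h_j)$, then $(\mathcal T_HX)_{ij}=\frac{\sinh(h_i-h_j)}{h_i-h_j}X_{ij}$.

\begin{lemma}\label{lem:dist}
We have $|\log\M-\log\N|\le d(\M,\N)$, with equality if $\M$ and $\N$ commute. If both matrices satisfy \eqref{eq:cond} with $\Lambda>1$, then
\[
d(\M,\N)\le\frac{\Lambda-1}{\log\Lambda}\,|\log\M-\log\N| .
\]
\end{lemma}

\begin{proof}
The first claim follows from $e^{-2d}\N^2\le\M^2\le e^{2d}\N^2$ and the operator monotonicity of the logarithm. For the second let $X=\log\M-\log\N$ and $H_t=\log\N+tX$. The difference of the extreme eigenvalues is a convex function of the matrix, so $e^{H_t}$ satisfies \eqref{eq:cond} for $0\le t\le1$. By \eqref{eq:T},
\[
\Big|\frac d{dt}\log|e^{H_t}\xi|\Big|\le|\mathcal T_{H_t}X|\le|X|\int_0^1\Lambda^{|2s-1|}ds=\frac{\Lambda-1}{\log\Lambda}|X| .\qedhere
\]
\end{proof}

Note that $\N'B_1\subset e^{d(\N,\N')}\N B_1$. To \emph{normalize} $E=x_0+r\N B_1$ means to put $x=x_0+r\N y$ and
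\[
\Sm(y):=(\N^{-1}\M^2(x)\N^{-1})^{1/2},\qquad v(y):=u(x)/r,\qquad\tilde G(y):=\N G(x).
\]
Then $\nabla v=\N\nabla u$ and $|\Sm\N\xi|=|\M\xi|$ for all $\xi$. Hence $v$ solves \eqref{eq:main} with weight $\Sm$ and datum $\tilde G$, and $|\log\Sm|=d(\M,\N)$. Applied to constant matrices, the same transformation preserves $d$ and maps the ellipsoids of a matrix to those of its image. So adaptedness, $[\M]_E$ and \eqref{eq:est} are invariant.

Until the end of Section~\ref{sec:CZ} we may therefore assume
\begin{equation}\label{eq:standing}
\fint_{B_1}|\log\M|\,dx\le1,\qquad[\M]_{B_1}<\epsilon .
\end{equation}
We also use a parameter $\theta\in(0,\frac1{40}]$, which will be fixed in terms of $n$ and $p$ in Proposition~\ref{pro:decay}. The constants $c$ may depend on $\theta$, and $\epsilon$ is always small in terms of $n$, $p$ and $\theta$.

\subsection{Chains of Ellipsoids}

\begin{lemma}\label{lem:chain}
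Let $r_k:=\theta^ke^{-2}/16$. For $x\in B_{15/16}$ and $k\ge0$ there are matrices $\N_k(x)$, with $\N_0$ independent of $x$ and $d(\N_0,\id)\le2$, such that the ellipsoids $E_k(x):=x+r_k\N_k(x)B_1$ have the following properties.
\begin{enumerate}
\item[(a)] $\mean{d(\M,\N_k(x))}_{E_k(x)}\le c\epsilon$ and $d(\N_k(x),\N_{k+1}(x))\le c\epsilon\le\log2$.
\item[(b)] $E_0(x)\subset x+B_{1/16}$ and $\frac\theta2E_k(x)\subset E_{k+1}(x)\subset2\theta E_k(x)$.
\item[(c)] If $E_k(x)\cap E_k(y)\neq\emptyset$, then $d(\N_k(x),\N_k(y))\le\log2$ and $E_k(y)\subset5E_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_1$ is adapted, there is $\N_0$ with $\mean{d(\M,\N_0)}_{B_1}\le\epsilon$, and then $d(\N_0,\id)\le2$. Thus the first estimate in (a) holds for $k=0$ with some constant $c_0(n)\ge4^n$.

Suppose it holds for $k$ with this constant. On $E':=2\theta E_k(x)$ the mean of $d(\M,\N_k(x))$ is at most $(2\theta)^{-n}c_0\epsilon\le1$, so $E'$ is adapted. Choose $\N_{k+1}(x)$ with $\mean{d(\M,\N_{k+1}(x))}_{E'}\le\epsilon$. Averaging the triangle inequality over $E'$ gives the second estimate in (a). Hence $\frac14E'\subset E_{k+1}(x)\subset E'$. This is (b), and it gives the first estimate in (a) for $k+1$ with constant $4^n\le c_0$.

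The bound on $d$ in (c) is trivial for $k=0$. Assume it for $k-1$, and let $E_k(x)$ meet $E_k(y)$. Then $E_{k-1}(x)$ meets $E_{k-1}(y)$, so $d(\N_k(y),\N_{k-1}(x))\le\log4$. Therefore
\[
E_k(y)\subset10\theta E_{k-1}(x)\subset E_{k-1}(x),\qquad|E_k(y)|\ge(\theta/4)^n|E_{k-1}(x)| .
\]
Averaging the triangle inequality over $E_k(y)$ and using (a) improves the bound to $d(\N_k(y),\N_{k-1}(x))\le c\epsilon$. Hence $d(\N_k(x),\N_k(y))\le c\epsilon\le\log2$. The inclusion in (c) follows from this.
\end{proof}

In particular, $5E_{k+1}(x)\subset\frac12E_k(x)$ and $|E_k(x)|\le c|E_{k+1}(x)|$.

The following \emph{covering lemma} is a consequence. Any family $\{E_{k(x)}(x)\}_{x\in X}$ has a disjoint subfamily whose fivefold dilates cover $X$. Indeed, select a maximal disjoint subfamily successively at the levels $k=0,1,\dots$. Then each $E_{k(x)}(x)$ meets a selected $E_j(y)$ with $j\le k(x)$, and (c) gives $x\in E_j(x)\subset5E_j(y)$.

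The usual argument, carried out with outer measure, now shows that $\mean f_{E_k(x)}\to f(x)$ almost everywhere for integrable $f$.

\subsection{John--Nirenberg and Poincar\'e Estimates}

\begin{proposition}\label{pro:JN}
There is $c_1>0$ such that for $x\in B_{7/8}$, $k\ge1$ and $1\le q\le c_1/\epsilon$
\[
\fint_{E_k(x)}\exp\Big(\frac{c_1}\epsilon\,d(\M,\N_k(x))\Big)dy\le c,\qquad\|\M\|_{q,B_{7/8}}+\|\M^{-1}\|_{q,B_{7/8}}\le c .
\]
\end{proposition}

\begin{proof}
Let $J(s)$ be the supremum of
\[
|\{y\in\tfrac12E_k(x):d(\M(y),\N_k(x))>s\}|\,/\,|E_k(x)|
\]
over all $(x,k)$ with $E_k(x)\subset B_{15/16}$. Fix such a pair and put $\phi:=d(\M,\N_k(x))$. For $y\in\frac12E_k(x)$, Lemma~\ref{lem:chain} shows that $E_{k+1}(y)\subset E_k(x)$ with comparable measure. So $\mean\phi_{E_{k+1}(y)}\le T\epsilon$ for a large constant $T$.

For almost every such $y$ with $\phi(y)>T\epsilon$ there is a first $j\ge k+1$ with $\mean\phi_{E_{j+1}(y)}>T\epsilon$. Then $d(\N_j(y),\N_k(x))\le(T+c)\epsilon$. The covering lemma gives disjoint ellipsoids $E_{j_i+1}(y_i)$ such that the sets $\frac12E_{j_i}(y_i)$ cover all these $y$. Moreover,
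\[
\sum_i|E_{j_i}(y_i)|\le\frac c{T\epsilon}\int_{E_k(x)}\phi\,dy\le\frac cT|E_k(x)|\le\frac12|E_k(x)|
\]
if $T$ is large. Hence $J(s+(T+c)\epsilon)\le\frac12J(s)$ for $s\ge0$, and so $J(s)\le2e^{-2c_1s/\epsilon}$ for some $c_1>0$.

The first claim follows because $E_k(x)\subset\frac12E_{k-1}(x)$. For the second, cover $B_{7/8}$ by boundedly many sets $\frac12E_0(x)$ and use $|\M^{\pm1}|\le e^{2+d(\M,\N_0)}$.
\end{proof}

After normalizing $E_k(x)$, the function $\ell:=|\log\Sm|$ therefore satisfies
\begin{equation}\label{eq:ell}
\|\ell e^{a\ell}\|_{q,B_1}\le c\epsilon
\end{equation}
for any $a$ and $q$ that depend only on $n$ and $p$.

\begin{proposition}\label{pro:poincare}
Let $1<\sigma\le r<\infty$ with $\frac1\sigma-\frac1r\le\frac1{2n}$ and $q:=\max\{\sigma',2r,4n\}\le c_1/\epsilon$. Then for $\frac12\le b\le\frac78$
\[
\big\||\M|(w-\mean w_{B_b})\big\|_{r,B_b}\le C(n,p,r)\,\|\M\nabla w\|_{\sigma,B_b}.
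\]
\end{proposition}

\begin{proof}
Put $1/\tilde\sigma=1/\sigma+1/q\le1$ and $1/\tilde r=1/r-1/q\ge1/(2r)$. Then $1/\tilde\sigma-1/\tilde r\le1/n$. Apply the unweighted Sobolev--Poincar\'e inequality with the exponents $\tilde\sigma,\tilde r$, and use H\"older's inequality and Proposition~\ref{pro:JN} on both sides.
\end{proof}

\section{Calder\'on--Zygmund Estimates}\label{sec:CZ}

We assume \eqref{eq:standing}. Let $u$ be a local weak solution in $B_{7/8}$ for which
\[
f:=|\M\nabla u|^p\quad\text{and}\quad g:=|\M G|^p
\]
are integrable over $B_{7/8}$. Put $A(\xi):=|\xi|^{p-2}\xi$ and $V(\xi):=|\xi|^{(p-2)/2}\xi$. Recall that
\begin{equation}\label{eq:AV}
(A(P)-A(Q))\cdot(P-Q)\eqsim|V(P)-V(Q)|^2\eqsim(|P|+|Q|)^{p-2}|P-Q|^2 .
\end{equation}

We quote two facts about a $p$-harmonic function $h$ in a ball $B$. First, there is $p_*(n,p)>p$ such that
\begin{equation}\label{eq:global}
\|\nabla h\|_{p_1,B}\le c\|\nabla w\|_{p_1,B}\quad\text{if }h-w\in W^{1,p}_0(B)\text{ and }p\le p_1\le p_*,
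\end{equation}
see \cite{KK94} or \cite[Chapter~6]{Giu03}. Second, by \cite[Theorem~6.4]{DSV09} there are $\alpha>0$ and $c_*$, depending only on $n$ and $p$, such that for $0<t<1$
\begin{equation}\label{eq:DSV}
\|V(\nabla h)-\mean{V(\nabla h)}_{tB}\|_{2,tB}\le c_*t^\alpha\inf_{Z\in\R^n}\|V(\nabla h)-Z\|_{2,B}.
\end{equation}

We also use the \emph{iteration lemma} \cite[Lemma~6.1]{Giu03}. If $\Psi$ is bounded and non-negative, and $\Psi(a)\le\frac12\Psi(b)+C_1(b-a)^{-\nu}+C_2$ for $s\le a<b\le t$, then $\Psi(s)\le C(\nu)\big(C_1(t-s)^{-\nu}+C_2\big)$.

\subsection{Caccioppoli and Reverse H\"older Estimates}

Given $1<r\le p$, define $\sigma\in(1,r)$ by $\frac1\sigma=\frac1r+\frac1{2nr'}$. Suppose that for $\frac58\le a<b\le\frac34$
\begin{equation}\label{eq:RH}
\|\M\nabla u\|_{r,B_a}\le\frac C{b-a}\big(\|\M\nabla u\|_{\sigma,B_b}+\|\M G\|_{r,B_{3/4}}\big).
\end{equation}
Interpolating $L^\sigma$ between $L^1$ and $L^r$, and using Young's inequality and the iteration lemma, we get
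\begin{equation}\label{eq:RH1}
\|\M\nabla u\|_{r,B_{5/8}}\le C\big(\|\M\nabla u\|_{1,B_{3/4}}+\|\M G\|_{r,B_{3/4}}\big).
\end{equation}

For $r=p$ the estimate \eqref{eq:RH} is the Caccioppoli inequality combined with Proposition~\ref{pro:poincare}. To see this, test with $\psi^p(u-\mean u_{B_b})$, where $\psi$ is a cut-off function between $B_a$ and $B_b$. So \eqref{eq:RH1} holds for $r=p$.

\subsection{Comparison Estimate}

From now on $\delta:=\epsilon^{2p'}$.

\begin{proposition}[Comparison]\label{pro:comp}
Let $k\ge1$ and $E_k(x)\subset B_{7/8}$, and assume $\mean f_{E_k(x)}\le1$ and $\mean g_{E_k(x)}\le\delta$. Normalize $E_k(x)$. Then there is a $p$-harmonic function $h$ in $B_{1/2}$ with
\[
\|\nabla h\|_{p,B_{1/2}}\le c,\qquad\|V(\Sm\nabla v)-V(\nabla h)\|_{2,B_{1/2}}\le c\epsilon .
\]
\end{proposition}

\begin{proof}
Fix $1<p_0<p<p_1\le p_*$ with $p_1<\frac n{n-1}p_0$ and $p_0'\le\frac{p_1}{p-1}$. By H\"older's inequality and \eqref{eq:ell} we have $\|\nabla v\|_{p_0,B_1}\le c$. Choose $R\in(\frac12,1)$ such that $v|_{\partial B_R}\in W^{1,p_0}(\partial B_R)$ and its tangential gradient has norm at most $c$.

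The space $W^{1,p_0}(\partial B_R)$ embeds into the trace space $W^{1-1/p_1,p_1}(\partial B_R)$. Hence these boundary values have an extension $w$ with $\|\nabla w\|_{p_1,B_R}\le c$. Let $h$ be $p$-harmonic in $B_R$ with boundary values $w$. By \eqref{eq:global} we have $\|\nabla h\|_{p_1,B_R}\le c$.

Put $P=\Sm\nabla v$ and $Q=\Sm\nabla h$. Both are bounded by $c$ in $L^p(B_R)$. Thus $v-h\in W^{1,p_0}_0(B_R)$ is a test function for the equation of $v$. It is also one for the equation of $h$, because $A(\nabla h)\in L^{p_0'}$. We obtain
\[
\int_{B_R}(A(P)-A(Q))\cdot(P-Q)\,dy=\int_{B_R}\big(A(\Sm\tilde G)+\Sm^{-1}A(\Sm^{-1}Q)-A(Q)\big)\cdot(P-Q)\,dy .
\]
The term with $\tilde G$ is at most $c\delta^{1/p'}=c\epsilon^2$. Differentiating along $t\mapsto\Sm^t$ gives
\begin{equation}\label{eq:freeze}
|\Sm^{-1}A(\Sm^{-1}z)-A(z)|\le c\ell e^{c\ell}|z|^{p-1},\qquad|V(\Sm z)-V(z)|\le c\ell e^{c\ell}|z|^{p/2}.
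\end{equation}

For $a\ge0$ and $0<\varsigma<1$ we have
\[
a|Q|^{p-1}|P-Q|\le\varsigma|V(P)-V(Q)|^2+C(p,\varsigma)\,a^2(1+a)^{p'}|Q|^p .
\]
If $|P-Q|\le|Q|$, this follows from \eqref{eq:AV} and Young's inequality with exponent $2$. Otherwise $|V(P)-V(Q)|^2\eqsim|P-Q|^p$. Then the first term alone suffices for small $a$, and Young's inequality with exponent $p$ covers the remaining $a$.

We apply this with $a=c\ell e^{c\ell}$ and absorb the first term. H\"older's inequality and \eqref{eq:ell} then give
\[
\int_{B_R}|V(P)-V(Q)|^2dy\le c\epsilon^2+c\int_{B_R}\ell^2e^{c\ell}|\nabla h|^p\,dy\le c\epsilon^2 .
\]
The same computation with \eqref{eq:freeze} bounds $V(Q)-V(\nabla h)$.
\end{proof}

\subsection{Decay Estimate}

For $m\ge1$ and $\lambda>0$ we consider pairs $(x,k)$ with
\begin{equation}\label{eq:H}
\begin{gathered}
k>m,\qquad E_{k-m}(x)\subset B_{7/8},\\
\mean f_{E_j(x)}\le\lambda\quad\text{and}\quad\mean g_{E_j(x)}\le\delta\lambda\quad\text{for }k-m\le j\le k .
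\end{gathered}
\end{equation}

\begin{proposition}[Decay estimate]\label{pro:decay}
There is $\theta=\theta(n,p)$ such that the following holds. Let $m$ be the least integer with $2^{-m}\le\epsilon$. If \eqref{eq:H} holds, then there is $\xi\in\R^n$ with $|\N_k(x)\xi|^p\le c\lambda$ and
\[
\|V(\M\nabla u)-V(\M\xi)\|_{2,E_k(x)}\le c\epsilon\sqrt\lambda .
\]
Moreover, $\osc_{E_k(x)}f\le c\epsilon\lambda$.
\end{proposition}

\begin{proof}
By scaling we may take $\lambda=1$. For $k-m\le j\le k$ let
\[
a_j:=\min_\xi\|V(\M\nabla u)-V(\M\xi)\|_{2,E_j(x)}\le1 .
\]
Normalize $E_j(x)$. This does not change $a_j$, since $\Sm\N_j\M^{-1}$ is orthogonal. If $\xi$ is a minimizer and $\zeta=\N_j\xi$, then $\|V(\Sm\zeta)\|_{2,B_1}\le2$. Since $\ell\le1$ on half of $B_1$, we get $|\zeta|\le c$.

Let $h$ be as in Proposition~\ref{pro:comp}. By \eqref{eq:freeze} and \eqref{eq:ell},
\[
\|V(\nabla h)-V(\zeta)\|_{2,B_{1/2}}\le2^{n/2}a_j+c\epsilon .
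\]
Define $\zeta'$ by $V(\zeta')=\mean{V(\nabla h)}_{B_{2\theta}}$, so that $|\zeta'|\le c$. The image of $E_{j+1}(x)$ lies between $B_{\theta/2}$ and $B_{2\theta}$. Hence for $j<k$, by \eqref{eq:DSV},
\begin{align*}
a_{j+1}&\le2^n\|V(\Sm\nabla v)-V(\Sm\zeta')\|_{2,B_{2\theta}}\\
&\le2^n\|V(\nabla h)-V(\zeta')\|_{2,B_{2\theta}}+c\epsilon\le2^{3n/2}c_*(4\theta)^\alpha a_j+c\epsilon .
\end{align*}
As $c_*$ does not depend on $\theta$, we can fix $\theta$ so that $a_{j+1}\le\frac12a_j+c\epsilon$. This yields $a_k\le2^{-m}+c\epsilon\le c\epsilon$.

Finally, \eqref{eq:freeze} shows that $f^{1/2}$ differs from the constant $|\N_k(x)\xi|^{p/2}$ by at most $c\epsilon$ in $\|\cdot\|_{2,E_k(x)}$. The bound on $\osc f$ follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Level Set Estimate}

The next statement does not use the equation.

\begin{proposition}\label{pro:level}
There is $c_2>0$ with the following property. Let $f,g\in L^1(B_{7/8})$ be any non-negative functions, let $m\ge1$ and let $\gamma,\delta\in(0,1)$. Suppose that \eqref{eq:H} always implies $\osc_{E_k(x)}f\le\gamma\lambda$. Then for $1<q\le c_2/\gamma$ and $\frac12\le s<t\le\frac78$
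\[
\|f\|_{q,B_s}\le C\big(\|f\|_{1,B_t}+\|g\|_{q,B_t}\big),\qquad C=C(n,p,q,m,\delta,t-s).
\]
\end{proposition}

\begin{proof}
Let $s\le a<b\le t$, and let $k_0\ge1$ be minimal with $(2\theta)^{k_0}\le b-a$. For $x\in B_a$ we have $E_{k_0}(x)\subset B_b$ and $|E_{k_0+m}(x)|\ge(b-a)^{2n}/C$. So \eqref{eq:H} holds with $k=k_0+m$ whenever
\[
\lambda>\lambda_0:=C(b-a)^{-2n}\int_{B_t}(f+g)\,dx .
\]

Fix such a $\lambda$. For almost every $x\in B_a$ with $f(x)>\lambda$ there is a first $k\ge k_0+m$ such that $E':=E_{k+1}(x)$ satisfies $\mean f_{E'}>\lambda$ or $\mean g_{E'}>\delta\lambda$. Then \eqref{eq:H} holds for $(x,k)$. Put $E:=E_k(x)$, and let $T$ be a large constant with $T\gamma\le1$. On $\{f>(1+T\gamma)\lambda\}$ we have $f\le\frac2{T\gamma}(f-\mean f_E)$. Therefore
\[
\int_{E\cap\{f>(1+T\gamma)\lambda\}}f\,dy\le\frac2T\lambda|E|\le\frac cT\lambda|E'| .
\]
Also $\osc_{E'}f\le c_3\gamma\lambda$. If $\mean f_{E'}>\lambda$, it follows that $f>(1-2c_3\gamma)\lambda\ge\lambda/2$ on half of $E'$. In either case
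\[
\lambda|E'|\le4\int_{E'\cap\{f>(1-2c_3\gamma)\lambda\}}f\,dy+\frac2\delta\int_{E'\cap\{g>\delta\lambda/2\}}g\,dy .
\]

Apply the covering lemma to the sets $E'$, recalling that $5E'\subset E$. Fix $T=T(n,p)$ large and put $\mu:=(1+T\gamma)/(1-2c_3\gamma)$. Writing $\lambda$ in place of $(1+T\gamma)\lambda$, we get for all $\lambda>2\lambda_0$
\[
\int_{B_a\cap\{f>\lambda\}}f\,dx\le\frac14\int_{B_b\cap\{f>\lambda/\mu\}}f\,dx+C\int_{B_b\cap\{g>\delta\lambda/4\}}g\,dx .
\]
If $c_2$ is small, then $q\gamma\le c_2$ implies the restrictions on $\gamma$ used above, and also $\mu^q\le2$.

Multiply by $(q-1)\lambda^{q-2}$ and integrate up to a height $\lambda_1$. The bounded function $\Psi(a):=\int_{B_a}f\min\{f,\lambda_1\}^{q-1}dx$ then satisfies
\[
\Psi(a)\le\tfrac12\Psi(b)+(2\lambda_0)^{q-1}\int_{B_t}f\,dx+C\int_{B_t}g^q\,dx .
\]
Use the iteration lemma and let $\lambda_1\to\infty$.
\end{proof}

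\subsection{Main Result Non-Linear}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
Normalize $E$ and put $\epsilon:=2\kappa/\rho$. For $\rho=p$ the claim is \eqref{eq:RH1}. For $\rho>p$, Proposition~\ref{pro:decay} allows us to apply Proposition~\ref{pro:level} with $\gamma=c\epsilon$ and $q=\rho/p$, provided that $\kappa=\kappa(n,p)$ is small. This gives
\begin{equation}\label{eq:pre}
\|\M\nabla u\|_{\rho,B_s}\le C\big(\|\M\nabla u\|_{p,B_t}+\|\M G\|_{\rho,B_t}\big)\qquad(\tfrac12\le s<t\le\tfrac78).
\end{equation}
Take $s=\frac12$ and $t=\frac58$, and use \eqref{eq:RH1} with $r=p$.
\end{proof}

\begin{example}\label{ex:poly}
Let $\M$ be a weight on $\R^n$ with $\inf_\N\mean{d(\M,\N)}_E<\epsilon$ for \emph{all} ellipsoids $E$, where $\epsilon$ is small. We claim that every point $x$ is the centre of arbitrarily small adapted ellipsoids.

For each $\N$ choose $T\N$ with $\mean{d(\M,T\N)}_{x+\N B_1}\le\epsilon$. If $d(\N,\N')\le1$, then comparison on $x+e\N B_1$ gives $d(T\N,T\N')\le c\epsilon$. The metric $d$ is geodesic, since after normalization $t\mapsto\N^t$ joins $\id$ to $\N$. So in general $d(T\N,T\N')\le c\epsilon(1+d(\N,\N'))$. Hence some iterate $\N=T^j\id$ satisfies $d(\N,T\N)\le\frac12$, and $x+\N B_1$ is adapted. The claim now follows from Lemma~\ref{lem:chain}. Thus \eqref{eq:CZ} holds in every $\Omega$ if $\rho\ge p$ and $\epsilon\le\kappa/\rho$.

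For a non-zero polynomial $P$ of degree at most $D$ we have $|\log|P||_{\BMO}\le C(n,D)$, see \cite{RS87}. By affine invariance the same bound holds on ellipsoids. By Lemma~\ref{lem:dist}, \eqref{eq:CZ} therefore holds for
\[
\M=\diag(|P_1|^{a_1},\dots,|P_n|^{a_n})\quad\text{if }\max_i|a_i|\le\kappa(n,p,D)/\rho .
\]
These weights in general violate \eqref{eq:cond} near every zero of the $P_i$.
\end{example}

\subsection{Main Result Linear}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Only $1<\rho<2$ remains. Normalize $E$ and put $\epsilon:=2\kappa/\rho'$. It suffices to prove \eqref{eq:RH} with $r=\rho$. Note that $\sigma'\le2\rho'$. So for small $\kappa$, Proposition~\ref{pro:poincare} applies to the pairs of exponents $(\sigma,\rho)$, $(\rho',\sigma')$ and $(2,2)$.

Let $H$ be supported in $B_a$ with $\|H\|_{L^{\rho'}}\le1$. Since $\M^{-1}\in L^2(B_{7/8})$, the functions $z\in W^{1,1}_0(B_{7/8})$ with $\M\nabla z\in L^2$ form a Hilbert space. Let $z$ be the element with
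\[
\int\M\nabla z\cdot\M\nabla\varphi\,dx=\int H\cdot\M\nabla\varphi\,dx
\]
for all $\varphi$ in this space. The energy estimate and \eqref{eq:pre} with exponent $\rho'$ give $\|\M\nabla z\|_{\rho',B_{3/4}}\le C$.

Let $\bar u=u-\mean u_{B_b}$ and $\bar z=z-\mean z_{B_b}$, and let $\psi$ be a cut-off function between $B_a$ and $B_b$. Testing with $\psi\bar u$ and $\psi\bar z$ yields
\[
\int H\cdot\M\nabla u\,dx=\int\Big(\M G\cdot\M\nabla(\psi\bar z)+\bar u\,\M\nabla z\cdot\M\nabla\psi-\bar z\,\M\nabla u\cdot\M\nabla\psi\Big)dx .
\]
By Proposition~\ref{pro:poincare} we have $\||\M|\bar u\|_{\rho,B_b}\le C\|\M\nabla u\|_{\sigma,B_b}$ and $\||\M|\bar z\|_{\sigma',B_b}\le C$. H\"older's inequality and the supremum over $H$ give \eqref{eq:RH}.
\end{proof}

\section{Weights With Bounded Condition Number}\label{sec:cond}

In this section \eqref{eq:cond} holds with $\Lambda\ge2$, and $|\log\M|_{\BMO(2B)}\le\beta$. We abbreviate
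\[
L:=\log\Lambda,\qquad\tau:=\Lambda\beta,\qquad\eta:=\tau/L .
\]

\subsection{From Balls to Ellipsoids}

Let $B'$ be a ball centred in $B$ with radius $c\,r_B$. Here $c$ is so small that all balls and cubes used below lie well inside $2B$.

Let $E'\subset B'$ be an ellipsoid whose axes have ratio at most $e^2\Lambda$. Let $B''$ be its circumscribed ball and $\N'=\exp\mean{\log\M}_{B''}$. By convexity $\N'$ satisfies \eqref{eq:cond}. Since $|B''|\le(e^2\Lambda)^n|E'|$, the classical John--Nirenberg inequality gives
\begin{equation}\label{eq:logloss}
\|\log\M-\log\N'\|_{2,E'}\le cL\beta .
\end{equation}
By Lemma~\ref{lem:dist} it follows that $\mean{d(\M,\N')}_{E'}\le c\tau$.

Now let $\N=\exp\mean{\log\M}_{B'}$, and let $E$ be the ellipsoid of shape $\N$ whose circumscribed ball is $B'$. By the above, $E$ is adapted if $c\tau\le1$. The axes of any adapted ellipsoid have ratio at most $e^2\Lambda$. Hence
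\begin{equation}\label{eq:embed}
[\M]_E<\epsilon:=c\tau .
\end{equation}
Moreover, $\frac12E\supset\frac1{2\Lambda}B'$ and $\Lambda^{-1}\omega|\xi|\le|\M\xi|\le\omega|\xi|$. So Theorems~\ref{thm:lin} and~\ref{thm:nonlin} and a finite covering of $B$ prove Theorem~\ref{thm:cond}(a) and the statement for $p=2$, $\rho<2$.

\subsection{Refined Decay Estimate}

The factor $L$ in \eqref{eq:logloss} is lost only along the long axes of an ellipsoid. To exploit this we give more weight to the derivatives along the short axes. Let $K:=0$ if $n=2$ and $K:=\sqrt L$ if $n\ge3$, and put
\[
F:=|\M\nabla u|^p+\big(K\Lambda^{-1}\omega|\nabla u|\big)^p,\qquad\gamma_0:=\frac\beta{\Theta_n(\Lambda)} .
\]
Then $f\le F\le(1+K^p)f$. We have $\gamma_0=\eta$ for $n=2$ and $\gamma_0=K\eta=\tau/K$ for $n\ge3$.

We use the chains of Lemma~\ref{lem:chain} for $E$, transported back to the original coordinates. The numbers $\epsilon$, $\delta$ and $m$ are those of \eqref{eq:embed} and Section~\ref{sec:CZ}.

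\begin{proposition}\label{pro:refined}
There are $m_0$ and $\beta_0>0$, depending on $n$, $p$ and $\Lambda$, such that the following holds for $\beta\le\beta_0$. If \eqref{eq:H} holds with $F$ in place of $f$ and $m+m_0$ in place of $m$, then $\osc_{E_k(x)}F\le c\gamma_0\lambda$.
\end{proposition}

The point is that $c$ does not depend on $\Lambda$. We need a standard linear estimate.

\begin{lemma}\label{lem:linear}
Let $D$ be a symmetric matrix with eigenvalues between $\min\{1,p-1\}$ and $\max\{1,p-1\}$. Let $r=r(p)\in(1,\infty)$, $0<t_0<1$ and $z\in L^r(B_1)$. Suppose that for each $t\in[t_0,1]$ there is $H$ with $\|H\|_{r,B_t}\le a$ and $\dv(D\nabla z)=\sum_{i,j}\partial_i\partial_jH_{ij}$ in $B_t$. Then
\[
\osc_{B_{t_0}}z\le ct_0^{1/2}\|z\|_{r,B_1}+ca .
\]
\end{lemma}

\begin{proof}
In $B_t$ the function $z$ is the sum of a singular integral of $1_{B_t}H$ and a solution of the homogeneous equation. Hence $\osc_{B_{st}}z\le cs\osc_{B_t}z+cs^{-n}a$ for $0<s\le\frac12$. Fix $s$ with $cs\le s^{1/2}$ and iterate.
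\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:refined}]
We take $\lambda=1$. Constants $C$ depend on $n$, $p$ and $\Lambda$, but not on $m_0$. We write $o(\beta)$ for quantities that become small compared with $\beta$ as $\beta\to0$, uniformly for fixed $n$, $p$, $\Lambda$ and $m_0$.

\emph{Step 1: Non-degeneracy.} Proposition~\ref{pro:decay} applies at the levels $j=k$ and $j=k':=k-m_0$. With the corresponding vector $\xi$ it shows that $F^{1/2}$ differs from the constant
\[
\big(|\N_j\xi|^p+(K\Lambda^{-1}|\N_j||\xi|)^p\big)^{1/2}
\]
by at most $C\beta$ in $\|\cdot\|_{2,E_j(x)}$. Therefore $\osc_{E_j(x)}F\le C\beta(\mean F_{E_j(x)}^{1/2}+\beta)$. Since $\beta\le\gamma_0$, we are done unless $\mean F_{E_k(x)}\ge1/C$. In that case also $\mean F_{E_{k'}(x)}\ge1/C$ for small $\beta$.

Let $\N=\N_{k'}(x)$, and rotate so that $\N=\diag(\nu_j)$. Put
\[
\mu_j:=\Lambda\nu_j/|\N|\in[\tfrac12,\Lambda],\qquad W:=\diag(1/\mu_j).
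\]
Normalize $E_{k'}(x)$, and let $\zeta=\N\xi$ with the vector $\xi$ of level $k'$. Then
\[
F=|\Sm\nabla v|^p+(\omega/|\N|)^p|KW\nabla v|^p,\qquad|\zeta|\ge1/C,\qquad|\zeta|+|KW\zeta|\le c .
\]
For small $\beta$ the image of $E_k(x)$ lies between $B_{t_0/4}$ and $B_{t_0}$, where $t_0:=2\theta^{m_0}$. So it suffices to estimate $\osc_{B_{t_0}}F$.

\emph{Step 2: Linearization.} Put
\[
Y:=\mathcal T_{\log\N}(\log\M-\log\N),\qquad w:=v-\zeta\cdot y,\qquad P:=\Sm\nabla v .
\]
By \eqref{eq:T}, Lemma~\ref{lem:dist} and Taylor's formula we have $|\Sm-\id-Y|\le C\ell^2e^\ell$. We also know that $\|V(P)-V(\zeta)\|_{2,B_1}\le C\beta$.

Fix $1<r<r_1:=\min\{p,p',\frac32\}$. Distinguishing whether or not $|P-\zeta|\le|\zeta|/2$, we obtain from \eqref{eq:AV}
\begin{gather*}
|A(P)-A(\zeta)-A'(\zeta)(P-\zeta)|^{r_1}\le C|V(P)-V(\zeta)|^2,\\
\|P-\zeta\|_{r_1,B_1}+\|A(P)-A(\zeta)\|_{r_1,B_1}\le C\beta .
\end{gather*}
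We have $\nabla w=\Sm^{-1}(P-\Sm\zeta)$. Hence \eqref{eq:ell} gives $\|\nabla w\|_{r,B_1}\le C\beta$ and $P-\zeta=\nabla w+Y\zeta+o(\beta)$ in $L^r(B_1)$. Moreover, $\|\Sm A(\Sm\tilde G)\|_{r,B_1}\le c\epsilon^2$. Let $\hat\zeta=\zeta/|\zeta|$ and
\[
D:=\id+(p-2)\hat\zeta\otimes\hat\zeta,\qquad\Gamma(Y):=2Y\zeta+(p-2)(Y\hat\zeta\cdot\zeta)\hat\zeta .
\]
Expanding $\Sm A(P)$ and dividing by $|\zeta|^{p-2}$ turns the equation into
\begin{equation}\label{eq:linearized}
\dv\big(D\nabla w+\Gamma(Y)\big)=\dv R,\qquad\|R\|_{r,B_1}=o(\beta).
\end{equation}

Similarly, up to a constant and an error $o(\beta)$ in $L^1(B_1)$,
\begin{equation}\label{eq:Fexp}
F/p=A(\zeta)\cdot(\nabla w+Y\zeta)+A(KW\zeta)\cdot KW\nabla w+|KW\zeta|^p\log(\omega/|\N|).
\end{equation}
Indeed, Taylor's formula applies where $|P-\zeta|+\ell\le1/C$. The complement has measure at most $C\beta^2$, and the integral of $F\le C|P|^p$ over it is at most $C\beta^2$. The right-hand side of \eqref{eq:Fexp} is bounded by $C\beta$ in $L^r$, so its integral over the complement is $o(\beta)$.

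We now fix $m_0$ so large that $t_0^{1/2}(\|\nabla w\|_{r,B_1}+\|Y\|_{r,B_1})\le\eta$.

\emph{Step 3: Oscillation of $Y$.} Let $b_j:=\mu_j^{-1}+\Lambda^{-1/4}$. Then
\begin{equation}\label{eq:b}
b_j\le3,\qquad b_j\log(4\mu_j)\le c,\qquad Kb_j|\zeta_j|\le c .
\end{equation}
Let $\mu_j\le\mu_i$ and $a=\log(\mu_i/\mu_j)$. Then
\[
\frac{\sinh a}a\le\frac{c\Lambda/\mu_j}{1+\log(\Lambda/\mu_j)}\le c\,\frac\Lambda L\,b_j ,
\]
as one sees by distinguishing $\mu_j\le\sqrt\Lambda$ and $\mu_j>\sqrt\Lambda$.

We claim that for $t_0\le t\le1$ and each $l$ there is a matrix field $Y^l$, independent of $y_l$, such that
\begin{equation}\label{eq:Y}
\begin{aligned}
\|Y_{ij}-\mean{Y_{ij}}_{B_t}\|_{r,B_t}&\le c\,\tau\max\{b_i,b_j\},\\
\|Y_{ij}-Y^l_{ij}\|_{r,B_t}&\le c\,\eta\max\{b_i,b_j\}\log(4\mu_l).
\end{aligned}
\end{equation}
The first line follows from \eqref{eq:logloss}. For the second, note that $(-t,t)^n$ corresponds in the variable $x$ to a box $Q$ with sides proportional to the $\mu_j$. Cover $Q$, with bounded overlap, by cubes whose side is the shortest side of $Q$. A translation in direction $l$ by at most the $l$-th side of $Q$ moves such a cube by at most $2\mu_l$ times its side. By the John--Nirenberg inequality it therefore changes $\log\M$ by at most $c\beta\log(4\mu_l)$ in $\|\cdot\|_{r,Q}$. So we can take for $Y^l$ the average of $Y$ over $y_l\in(-t,t)$.

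By \eqref{eq:logloss}, the diagonal entries of $Y$ differ from their means by at most $cL\beta\le c\eta$ in $\|\cdot\|_{r,B_t}$. The same holds for $\log\omega$, which is the largest eigenvalue of $\log\M$.

\emph{Step 4: The case $n\ge3$.} By \eqref{eq:b} and \eqref{eq:Y}, the function $Y\hat\zeta\cdot\zeta$ differs from its mean by at most
\[
c\tau\sum_jb_j|\zeta_j|\le c\tau/K=c\gamma_0 .
\]
From \eqref{eq:linearized} we have $\dv(D\nabla\partial_lw)=\partial_l\dv(R-\Gamma(Y))$. We apply Lemma~\ref{lem:linear} to this equation in two ways.

First, we may replace $Y$ by $Y-Y^l$ on the right. This gives
\[
\osc_{B_{t_0}}\partial_lw\le c\eta\log(4\mu_l),\qquad\text{hence}\qquad\osc_{B_{t_0}}(KW\nabla w)\le cK\eta=c\gamma_0 .
\]

Second, in the term $\partial_i(Y_{ij}\zeta_j)$ of $\dv\Gamma(Y)$ we may subtract from $Y_{ij}$ its mean if $b_j\ge b_i$, and $Y^i_{ij}$ if $b_i>b_j$. What remains is bounded by $c\tau b_j|\zeta_j|\le c\gamma_0$ in the first case and by $c\eta b_i\log(4\mu_i)\le c\eta$ in the second. We also subtract the mean from $Y\hat\zeta\cdot\zeta$. This gives $\osc_{B_{t_0}}\nabla w\le c\gamma_0$.

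All terms in \eqref{eq:Fexp} now have oscillation at most $c\gamma_0$.

\emph{Step 5: The case $n=2$.} Let $\mu_2\le\mu_1$. Then $\|Y_{12}-Y^2_{12}\|_{r,B_t}\le c\eta$ by \eqref{eq:b} and \eqref{eq:Y}. Let $Y_{\rm d}$ be the diagonal part of $Y$, and put $Z:=\nabla w+2Y_{12}\zeta_2e_1$. A direct computation gives
\[
D\nabla w+\Gamma(Y)=DZ+2Y_{12}\zeta_1e_2+\Gamma(Y_{\rm d}),\qquad\partial_2Z_1-\partial_1Z_2=2\zeta_2\,\partial_2Y_{12}.
\]
In $\dv(DZ)$ and $\partial_2Z_1-\partial_1Z_2$ the entry $Y_{12}$ is thus differentiated only with respect to $y_2$. So both are divergences of fields bounded by $c\eta$ in $\|\cdot\|_{r,B_t}$. Since
\[
\dv(D\nabla Z_l)=\partial_l\dv(DZ)+\sum_{i,j}D_{ij}\partial_i(\partial_jZ_l-\partial_lZ_j),
\]
Lemma~\ref{lem:linear} yields $\osc_{B_{t_0}}Z\le c\eta$. Finally, $K=0$ and $\hat\zeta\cdot(\nabla w+Y\zeta)=\hat\zeta\cdot(Z+Y_{\rm d}\zeta)$. So \eqref{eq:Fexp} gives $\osc_{B_{t_0}}F\le c\eta=c\gamma_0$.
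\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}(b)]
Put $\beta:=\kappa\Theta_n(\Lambda)/\rho$, and choose $\rho_0>p$ so large that $\beta\le\beta_0$ and that $\epsilon$ is as small as required in Section~\ref{sec:CZ}. By Proposition~\ref{pro:refined} we can apply Proposition~\ref{pro:level} to $F$ and $g$ with $\gamma=c\gamma_0=c\kappa/\rho$. If $\kappa=\kappa(n,p)$ is small, then $q=\rho/p$ is admissible. Since $f\le F\le Cf$, this gives \eqref{eq:pre}. We conclude with \eqref{eq:RH1} and a covering of $B$, as before.
\end{proof}

\section{Sharpness of the Conditions}\label{sec:sharp}

\begin{example}[Two phases]\label{ex:two}
Let $\M_1\neq\M_2$ be positive definite, let $k:=e^{d(\M_1,\M_2)}$ and let $\rho>pk/(k-1)$. We construct a weight with values in $\{\M_1,\M_2\}$, a datum $G$ that lies in $L^q_\loc$ for all $q<\infty$, and a solution with $\nabla u\notin L^\rho_\loc$.

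After a normalization, a rotation and possibly exchanging the two matrices, we have $\M_1=\id$ and $\M_2e_1=ke_1$. We build $u$ together with a divergence-free field $\sigma$. The \emph{state} $(a,b)$, with $a,b>0$, means that $\nabla u=ae_1$ and $\sigma=be_1$. We have $\sigma=\M_iA(\M_i\nabla u)$ with $i=1$ if $b=a^{p-1}$, and with $i=2$ if $b=k^pa^{p-1}$.

Let $1<\mu^{p-1}<k$. The state $(1,k)$ is a convex combination of $(1/k,k)$, which belongs to $\M_2$, and $(\mu,k)$. In turn $(\mu,k)$ is a convex combination of $(\mu,\mu^{p-1})$, which belongs to $\M_1$, and $(\mu,\mu^{p-1}k)$. The last state is the first one rescaled by $\mu$. Its total proportion is
\[
\pi(\mu)=\frac{k-\mu^{p-1}}{\mu^{p-1}(k\mu-1)},\qquad\text{where }\pi(1)=1\text{ and }\pi'(1)=-\frac{pk}{k-1}.
\]
Hence we can fix $\mu$ close to $1$ with $\pi\mu^p<1<\pi\mu^\rho$.

Both splittings can be realized in any bounded open set on which the state is constant. For the first, add $\chi(x)\phi(jx_1)/j$ to $u$. For the second, add $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ to $\sigma$, where $\psi=\chi(x)\phi(jx_2)/j$. Here $\chi$ is a cut-off function, $\phi$ is a suitable periodic sawtooth function and $j$ is large. The new fields are bounded uniformly. They take the two desired states on open sets, with proportions as close to the desired ones as we wish.

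Start with the state $(1,k)$ on $\R^n$ and a ball $O_0$, and iterate. We obtain nested open sets $O_i$ with $|O_{i+1}|/|O_i|\to\pi$, such that after step $i$ the state on $O_i$ is $(\mu^i,\mu^{i(p-1)}k)$. On $O_i\setminus O_{i+1}$ we have $|\nabla u|\le C\mu^i$ and $|\sigma|\le C\mu^{i(p-1)}$. There the state belongs to $\M_1$ or $\M_2$, except on a set $R_i$ of measure at most $e^{-i^2}$.

Since $\pi\mu^p<1$, the construction converges in $W^{1,p}_\loc\times L^{p'}_\loc$. Let $\M$ be the matrix to which the state belongs, and $\M=\M_1$ elsewhere. Define $G$ by
\[
\M A(\M G)=\M A(\M\nabla u)-\sigma .
\]
Then $u$ solves \eqref{eq:main}. The datum is bounded outside $O_0$, satisfies $|G|\le C\mu^i$ on $R_i$, and vanishes on the rest of $O_0$. So $G\in L^q_\loc$ for all $q<\infty$. On the other hand $\mean{\nabla u}_{O_i}=\mu^ie_1$, and hence
\[
\int_{O_0}|\nabla u|^\rho dx\ge\mu^{i\rho}|O_i|\to\infty .
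\]

Since $[\M]_E\le\log k$, the rate $1/\rho$ in Theorem~\ref{thm:nonlin} is optimal for every $p$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\M_1=\diag(\Lambda,1,\dots,1)$. Let $\M_2$ be its conjugate by a rotation through an angle $\vartheta$ in the $(x_1,x_2)$-plane, where
\[
\sin\vartheta=\frac{2p}{(\rho-p)(\Lambda-\Lambda^{-1})}\le\frac{3p}{(\rho-p)\Lambda}\le1 .
\]
Then $|\log\M_1-\log\M_2|=\log\Lambda\,\sin\vartheta$. Let $d=d(\M_1,\M_2)$. On this plane $\M_1^{-2}\M_2^2$ has determinant $1$ and trace
\[
2\cosh2d=2+(\Lambda-\Lambda^{-1})^2\sin^2\vartheta .
\]
Hence $e^d-1>\sinh d=p/(\rho-p)$. This is the condition on $\rho$ in Example~\ref{ex:two}.
\end{proof}

Part (a) implies Theorem~\ref{thm:sharp}(b) if $n=2$, and also if $\Lambda$ is bounded in terms of $n$ and $p$. The following example settles the remaining case.

\begin{example}[Higher dimensions]\label{ex:high}
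Let $n\ge3$, and let $L=\log\Lambda$ be large. Put $L_0:=\log(\Lambda/2)$ and $\N:=\diag(\Lambda/2,\dots,\Lambda/2,1)$. We work in the variable $y=(y',y_n)=\N^{-1}x$ and write $\hat y=y/|y|$.

Let $\xi=(\xi_1,0,\dots,0,\xi_n)$ be the unit vector with $\xi_n=L^{-1/2}$ and $\xi_1>0$. Define $D$ and $\Gamma$ as in Section~\ref{sec:cond}, with $\zeta=\xi$. For a $0$-homogeneous function $t$ that is Lipschitz on the sphere, put $Y:=t\,(e_1\otimes e_n+e_n\otimes e_1)$. Then
\[
\Gamma(Y)=t\,\mathbf v,\qquad\mathbf v:=2(\xi_ne_1+\xi_1e_n)+2(p-2)\xi_1\xi_n\xi .
\]

\emph{Step 1: The linearized equation.} Let $\Phi_\xi$ be the fundamental solution of $-\dv(D\nabla\,\cdot\,)$, and let
\[
\mathbf c(t):=\int_{\partial B_1}t\,\nabla^2\Phi_\xi\,\mathbf v\,dS .
\]
Put $w^R:=\Phi_\xi*\dv(1_{B_R}t\mathbf v)$. The kernel $\nabla^2\Phi_\xi$ is even, smooth and homogeneous of degree $-n$. So $\nabla w^R-\mathbf c(t)\log R$ converges locally as $R\to\infty$. The limit is a gradient $\nabla w$ with $\dv(D\nabla w+\Gamma(Y))=0$.

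By scaling, $\nabla w(\lambda y)=\nabla w(y)-\mathbf c(t)\log\lambda$. By Schauder estimates, $\nabla w$ is continuous away from the origin. Thus we may write
\[
w=w_1-(\mathbf c(t)\cdot y)\log|y| ,
\]
where $w_1$ is $1$-homogeneous and $C^1$ away from the origin.

\emph{Step 2: Choice of $t$.} We look for $t$ with
\begin{equation}\label{eq:drift}
\mathbf c(t)=b\,\xi,\qquad b\ge\sqrt L/c,\qquad|t\circ\N^{-1}|_{\BMO}\le c .
\end{equation}
Let $t_1(y')$ and $t_2(y)$ be the $0$-homogeneous functions whose values on the respective unit spheres are $\int_\R\partial_1^2\Phi_{e_1}dy_n$ and $\partial_n^2\Phi_{e_1}$. Neither vanishes identically. For $t_1$ this uses $n\ge3$, since the integral is $\partial_1^2$ of a fundamental solution in $n-1\ge2$ variables. Put
\[
t:=t_1\chi+a\,t_2,\qquad\chi:=\min\{L_0,\log_+(|x'|/|x_n|)\},
\]
where $a\in\R$ is to be chosen. This function is Lipschitz on the sphere. By symmetry, $\mathbf c_j(t)=0$ for $1<j<n$.

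We have $0\le L_0-\chi\le\log_+(|y_n|/|y'|)$, which is integrable over the sphere. Hence $\mathbf c(t_1\chi)=L_0\mathbf c(t_1)+O(1)$ as $\Lambda\to\infty$. By homogeneity,
\[
\int_{\partial B_1}t_1\,\partial_i\partial_j\Phi_\xi\,dS=\int_{|y'|=1}t_1\int_\R\partial_i\partial_j\Phi_\xi\,dy_n\,dS .
\]
This vanishes if $i=n$ or $j=n$. For $i=j=1$ it tends to a positive limit as $\xi\to e_1$. Also $\mathbf v_1=2\xi_n(p-1+o(1))$ and $\mathbf v\to2e_n$. So there are $\alpha_1,\alpha_2>0$, depending only on $n$ and $p$, with
\[
\mathbf c_1(t)=(\alpha_1+o(1))\sqrt L+a\,O(1),\qquad\mathbf c_n(t)=O(1)+a(\alpha_2+o(1)).
\]
The linear equation $\xi_1\mathbf c_n(t)=\xi_n\mathbf c_1(t)$ therefore has a solution $a=O(1)$. This gives the first two properties in \eqref{eq:drift}.

For the third, it suffices to bound the oscillation of $t_1(x')\chi(x)$ on a ball $B$ with centre $z$ and radius $r$, since $at_2$ is bounded. If $|z'|\le2r$, then $\chi\le\log_+(3r/|x_n|)$ on $B$, and this has mean at most $c$. If $|z'|>2r$, then
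\[
|t_1(x')-t_1(z')|\le cr/|z'|\ \text{ on }B,\qquad\mean\chi_B\le c\log(|z'|/r).
\]
Moreover, $\osc_B\chi\le c$, because $\chi$ is a truncation of $\log|x'|-\log|x_n|\in\BMO$. This proves \eqref{eq:drift}.

\emph{Step 3: The non-linear equation.} Let $s:=n/(b\rho)$ and $\nu:=(p-1)sb$. Both are small if $\rho\ge\rho_0(n,p,\Lambda)$. The $O$-terms in this step may depend on $\Lambda$.

The fields $T:=\nabla w+b\xi\log|y|$ and $Z:=DT+\Gamma(Y)$ are $0$-homogeneous and bounded. Since $D\xi=(p-1)\xi$, we have $\dv Z=(p-1)b\,\xi\cdot y/|y|^2$. Put
\[
v:=|y|^{-sb}(\xi\cdot y+sw_1),\qquad\sigma:=|y|^{-\nu}\Big(\xi+sZ+\frac{s\nu}{n-1-\nu}(Z\cdot\hat y)\hat y\Big).
\]
A direct computation shows that $\dv\sigma=0$. This also holds across the origin, as $\nu<n-1$. Moreover,
\[
|y|^{sb}\nabla v=\xi+sT+O(s^2).
\]
Thus $\Sm=\id+sY$ satisfies $\Sm A(\Sm\nabla v)=\sigma+|y|^{-\nu}O(s^2)$.

The derivative of $\Sm\mapsto\Sm A(\Sm\xi)$ at $\id$ is $\Gamma$, which maps the symmetric matrices onto $\R^n$. By the implicit function theorem, applied at each point of the sphere, there is a $0$-homogeneous weight $\Sm=\id+sY+O(s^2)$ with $\Sm A(\Sm\nabla v)=\sigma$ exactly.

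Let $\M:=(\N\Sm^2\N)^{1/2}$ and $u(x):=v(\N^{-1}x)$. Then $u$ solves \eqref{eq:main} with $G=0$. Since $|\nabla u|$ is comparable to $|x|^{-n/\rho}$, we have $\nabla u\in L^p_\loc\setminus L^\rho_\loc$. For small $s$ the weight is bounded and uniformly elliptic, and it satisfies \eqref{eq:cond}. By \eqref{eq:T},
\[
\log\M=\log\N+s\frac{L_0}{\sinh L_0}\,Y\circ\N^{-1}+O(s^2)
\]
uniformly. Together with \eqref{eq:drift} this gives, for $\rho\ge\rho_0$,
\[
|\log\M|_{\BMO}\le c\,s\frac L\Lambda\le c\,\frac{\sqrt{\log\Lambda}}{\Lambda\rho}.
\]
This completes the proof of Theorem~\ref{thm:sharp}.
\end{example}

\end{document}
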